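\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SD}{\mathcal{D}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\SN}{\mathcal{N}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\SF}{\mathcal{F}}
\newcommand{\SP}{\mathcal{P}}
\newcommand{\SR}{\mathcal{R}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\SU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SLin}{SL}
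\DeclareMathOperator{\PGL}{PGL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\sc Example}

\title{Differential Galois groups of Fourier transforms of
holonomic $\SD$-modules in general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the differential Galois group of the Fourier transform of an arbitrary holonomic $\SD$-module on $\CC^n$, twisted by the exponential of a generic quadratic form. Nothing is assumed about the singularities, the support or the composition series of the module. The commutator subgroup of the Galois group is that of the unit group of a finite dimensional algebra attached to the module, and the quotient is an explicit torus. For a simple module the group thus contains the special linear group. The same commutator subgroup is obtained from the Stokes data on a generic line. The proof rests on an extension of Larsen's alternative to non-reductive groups.
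\end{abstract}

\section{Introduction}\label{sec:intro}

The local structure of the Fourier transform of a holonomic $\SD$-module in dimension one is well understood. Its exponential factors are given by the stationary phase formula (see Malgrange \cite{Mal91}, Bloch-Esnault \cite{BE04}, Sabbah \cite{Sab08} and D'Agnolo-Kashiwara \cite{DK18}). Kudomi and Takeuchi \cite{KT23} read them off, together with the rank and the characteristic cycle, from a Lagrangian cycle. They also constructed a basis of solutions by rapid decay cycles. The global structure is harder to reach. For the Stokes data in dimension one we refer to Mochizuki \cite{Moc10}, D'Agnolo-Hien-Morando-Sabbah \cite{DHMS20} and Dou\c{c}ot-Hohl \cite{DH24}, \cite{DH26}. For the difficulties in higher dimensions, see the survey \cite{Tak26}.

The monodromy, the Stokes matrices and the exponential tori generate the differential Galois group, which governs all algebraic relations among the solutions. Katz \cite{Kat87}, \cite{Kat90} computed this group for many families of irreducible Fourier transforms in one variable. For reducible equations one has to find a unipotent radical as well. Berman-Singer \cite{BS99} and Bertrand \cite{Ber01} described it for an extension of one semisimple equation by another.

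In this paper, we compute the Galois group for every holonomic $\SD$-module in every dimension, once the module is put in general position by a Gaussian twist. The answer involves only the submodules of its direct powers and some determinants.

Let us fix the notation. Let $X=\CC^n_z$, let $Y=\CC^n_w$ be its dual, and let $Q$ be the vector space of quadratic forms on $X$. For a polynomial $\varphi$ we write $\SE^\varphi=\SO e^\varphi$. For a non-zero algebraic holonomic $\SD_X$-module $\SM$ and $q\in Q$ we set
\begin{equation}
\SM_q:=(\SM\otimes\SE^q)^\wedge ,
\end{equation}
where $(\cdot)^\wedge$ is the Fourier transform. This is the system satisfied by the integrals $\int u(z)e^{q(z)-\langle z,w\rangle}dz$, where $u$ is a solution of $\SM$. Denote by $e(\SM)$ the multiplicity of $\SM$ for the Bernstein filtration. For $q$ in a dense Zariski open subset $Q_\SM\subset Q$, the module $\SM_q$ is an integrable connection of rank $e(\SM)$ on the whole of $Y$ (Lemma \ref{lem:conn}). Let $\Gal(\SM_q)$ be its differential Galois group.

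Let $\langle\SM\rangle$ be the category of subquotients of the modules $\SM^{\oplus k}$ $(k\geq1)$. There is a finite dimensional $\CC$-algebra $A=A(\SM)$, unique up to isomorphism, such that $\langle\SM\rangle$ is equivalent to the category of finite dimensional $A$-modules, with multiplicity corresponding to dimension. It acts on the fiber of $\SM_q$, and $\Gal(\SM_q)$ lies in its unit group $A^\times$ (see Section \ref{sec:alg}). Let $\SSS_1,\dots,\SSS_r$ be the distinct composition factors of $\SM$. For $q\in Q_\SM$ we have $\det (\SSS_i)_q\simeq\SE^{\varphi_i}$ for some $\varphi_i\in\CC[w]$. We denote by $\rho(q)$ the dimension of the $\QQ$-span of $\varphi_1,\dots,\varphi_r$ in $\CC[w]/\CC$. Our main result is the following.

\begin{theorem}\label{thm:main}
There exists a dense Zariski open subset $Q^\circ\subset Q_\SM$ such that the following hold for every $q\in Q^\circ$.
\begin{enumerate}
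\item[\rm(i)] The commutator subgroup of $\Gal(\SM_q)$ is $[A^\times,A^\times]$.
\item[\rm(ii)] The quotient by this subgroup is the torus $\Gal(\bigoplus_i\SE^{\varphi_i})$, of dimension $\rho(q)$.
\item[\rm(iii)] For all affine lines $\ell\subset Y$ in a dense Zariski open set, the group $\Gal(\SM_q|_\ell)$ spans $A$ and also has the commutator subgroup $[A^\times,A^\times]$.
\end{enumerate}
In particular, the entries of a fundamental matrix of $\SM_q$ generate a field of transcendence degree $\dim[A,A]+\rho(q)$ over $\CC(w)$.
\end{theorem}

For $n=1$ only finitely many $q$ are excluded. If $\SM$ is semisimple, then $A$ is a product of matrix algebras and we obtain the next result. It is an analogue of the uniform position theorem of Harris \cite{Har80}, by which the generic linear sections of an irreducible variety have the full symmetric group as monodromy group.

\begin{corollary}\label{cor:simple}
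Let $\SSS_1,\dots,\SSS_r$ be pairwise non-isomorphic simple holonomic $\SD_X$-modules. For all $q$ in a dense Zariski open subset of $Q$ we have
\begin{equation}
\Gal\Bigl(\bigoplus_{i=1}^r(\SSS_i)_q\Bigr)\supset\prod_{i=1}^r\SLin_{e(\SSS_i)}(\CC).
\end{equation}
\end{corollary}

Theorem \ref{thm:main} does not give the individual Stokes matrices, and its proof does not make $Q^\circ$ explicit. The value $q=0$ can be exceptional (Example \ref{ex:airy}). In dimension one, Proposition \ref{prop:dim1} gives a sufficient condition for simple modules which can be checked on the irregular characteristic cycle of \cite{KT23}.

We now outline the proof. We first treat $q$ as a variable. The family $(\SM_q)_q$ is the Fourier transform of a module supported on a paraboloid, and the sum of two points of a paraboloid determines the pair. From this we deduce that no non-zero quadratic form on $A$ vanishes on the Galois group of the family. We then use a theorem on algebraic groups. It concerns algebras with the following property, which $A(\SM)$ always has:
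\begin{itemize}
\item[$(\ast)$] For any one-dimensional $A$-modules $V$ and $V'$, we have $\dim\Ext^1_A(V,V')\leq1$ and $\Ext^1_A(V,V)=0$.
\end{itemize}

\begin{theorem}\label{thm:group}
Let $A$ be a finite dimensional $\CC$-algebra satisfying $(\ast)$ and let $G\subset A^\times$ be a closed subgroup. Assume that no non-zero quadratic form on $A$ vanishes on $G$, and that the identity component of $G$ acts irreducibly on every simple $A$-module. Then $G\supset[A^\times,A^\times]$.
\end{theorem}

For a matrix algebra this is Larsen's alternative (see \cite{Kat04}). Katz \cite{Kat05} applied that alternative to $\ell$-adic sheaves twisted by a variable polynomial. The idea of verifying its hypothesis by the above property of sums, the Sidon property, is taken from Forey-Fres\'an-Kowalski \cite{FFK21}. These works concern semisimple objects and the group of the whole family. The new points here are the unipotent radical and the passage to a fixed $q$ and a fixed line.

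For the last step, note that differential Galois groups are in general not constant on any Zariski open set of parameters (see Hrushovski \cite{Hru02} for their specialization, and Hu-Teyssier \cite{HT24} for a Lefschetz theorem). We obtain a Zariski open set by showing that the commutator subgroup is detected by the invariants of finitely many representations.

\section{Preliminaries}\label{sec:pre}

All varieties and $\SD$-modules are algebraic over $\CC$. A connection means an integrable connection. For $\SD$-modules we refer to \cite{HTT08}, and we denote the direct image by $f_+$.

\subsection{Differential Galois groups}

Let $\SF$ be a connection on a smooth connected variety $Z$ and let $y\in Z$. The connections obtained from $\SF$ by sums, tensor products, duals and subquotients form a Tannakian category. Its group for the fiber at $y$ is denoted by $\Gal(\SF)\subset\GL(\SF_y)$. Parallel transport identifies the groups at different base points. We use the following standard facts (see \cite{Kat87} and \cite{vdPS03}).
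\begin{enumerate}
\item[(G1)] A subconnection over a dense open subset of $Z$ extends uniquely to $Z$.
\item[(G2)] For a morphism $f\colon Z'\to Z$ we have $\Gal(f^*\SF)\subset\Gal(\SF)$. The index is finite if $f$ is \'etale, and equality holds if $f$ has a section.
\item[(G3)] The dimension of $\Gal(\SF)$ is the transcendence degree over $\CC(Z)$ of the field generated by the entries of a fundamental matrix.
\item[(G4)] If $Z$ is an affine space, then $\Gal(\SF)$ is connected and has no quotient isomorphic to $\mathbb{G}_a$. Moreover, every connection of rank one is of the form $\SE^\varphi$.
\end{enumerate}
The last fact holds because the fundamental group, the group $H^1_{\rm dR}$ and the Picard group of an affine space are trivial.

\begin{lemma}\label{lem:bc}
Let $B$ be a smooth connected variety and $\SF$ a connection on $\CC_t\times B$. There exist a dense open subset $B^\circ\subset B$ and a subconnection $\SF'\subset\SF$ such that, for $b\in B^\circ$, the restriction $\SF'|_{\CC\times\{b\}}$ is the largest trivial subconnection of $\SF|_{\CC\times\{b\}}$.
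\end{lemma}

\begin{proof}
Let $p$ be the projection to $B$. The complex $\partial_t\colon p_*\SF\to p_*\SF$ consists of flat $\SO_B$-modules and has holonomic cohomology. Hence its kernel $\mathcal{K}$ and its cokernel are connections on a dense open set $B^\circ$. As they are flat there, the formation of $\mathcal{K}$ commutes with restriction to the points of $B^\circ$. Take for $\SF'$ the extension by (G1) of the image of $p^*\mathcal{K}\to\SF$.
\end{proof}

\begin{lemma}\label{lem:trivial}
A connection on $Y=\CC^n$ which is trivial on all lines in a dense Zariski open set of lines is trivial.
\end{lemma}

\begin{proof}
After a translation we may assume that it is trivial on $\CC v$ for all $v$ in a dense open subset of $Y$. Pair a holomorphic horizontal section with an algebraic section of the dual bundle. We obtain an entire function $h=\sum_k h_k$, with $h_k$ homogeneous of degree $k$, which is a polynomial on each such line. By Baire's theorem, there is $k_0$ such that the $h_k$ with $k\geq k_0$ all vanish on a Zariski dense set. So $h$ is a polynomial, and all horizontal sections are algebraic.
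\end{proof}

\subsection{Twisted Fourier transforms}

We identify a $\SD$-module on an affine space with its module of global sections. Then $\SM_q$ is the vector space $\SM$ on which $w_i$ acts by $\partial_{z_i}+\partial q/\partial z_i$ and $\partial_{w_i}$ acts by $-z_i$. The functor $\SM\mapsto\SM_q$ is an equivalence of categories.

Write $q=\sum_{i\leq j}q_{ij}z_iz_j$ and define
\begin{equation}
\iota\colon X\hookrightarrow X\times Q^*,\quad z\longmapsto\bigl(z,(-z_iz_j)_{i\leq j}\bigr),
\qquad \SU(\SM):=(\iota_+\SM)^\wedge .
\end{equation}
Thus $\SU$ is an exact functor to holonomic modules on $Y\times Q$. Explicitly, $\SU(\SM)=\SM\otimes_\CC\CC[Q]$, where $w_i$ and $\partial_{w_i}$ act as above and $\partial_{q_{ij}}$ acts by $\partial/\partial q_{ij}+z_iz_j$. Its restriction to $Y\times\{q\}$ is $\SM_q$.

Take a good filtration $F$ of $\SM$ for the Bernstein filtration, so that $\dim F_k\SM\sim e(\SM)k^n/n!$. The support $C$ of $\gr\SM$ is an $n$-dimensional cone in $\CC^{2n}_{(z,\zeta)}$. Let $Q_\SM$ be the set of $q$ such that the subspace $\{\zeta+dq(z)=0\}$ meets $C$ only at the origin.

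\begin{lemma}\label{lem:conn}
The set $Q_\SM$ is open and dense in $Q$, and $\SU(\SM)$ is a connection of rank $e(\SM)$ on $Y\times Q_\SM$.
\end{lemma}

\begin{proof}
For a non-zero point $(z,\zeta)$, the condition $\zeta+dq(z)=0$ defines a subset of $Q$ which is empty or of codimension $n$. The projectivization of $C$ is complete and of dimension $n-1$. This gives the first assertion.

Let $Q'\subset Q_\SM$ be an affine open subset. The quotient of $\gr\SM\otimes\SO(Q')$ by the symbols of $w_1,\dots,w_n$ is supported on $\{z=\zeta=0\}$, so it is finite over $\SO(Q')$. By the graded Nakayama lemma, $\gr\SM\otimes\SO(Q')$ is finite over $\SO(Q')[w]$. Hence so is $\SM\otimes\SO(Q')$, which is therefore a connection. For a fixed $q$, the same argument gives elements $m_j\in\SM$ and integers $k_j$ with
\begin{equation}\label{eq:filt}
F_k\SM=\sum_j\CC[w]_{\leq k-k_j}\,m_j .
\end{equation}
Comparing the growth of the dimensions, we see that the rank is $e(\SM)$.
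\end{proof}

\subsection{The algebra of a holonomic $\SD$-module}\label{sec:alg}

Set $Z=Y\times Q_\SM$, fix $y=(w,q)\in Z$, and let $V$ be the fiber of $\SU(\SM)$ at $y$. Let $A\subset\End(V)$ be the linear span of $\Gal(\SM_q)$. Taking the fiber of $\SN_q$ at $w$ identifies $\langle\SM\rangle$ with the category of subquotients of the $A$-modules $V^{\oplus k}$. As $V$ is faithful, these are all the finite dimensional $A$-modules. By Lemma \ref{lem:conn}, multiplicity corresponds to dimension. By Morita theory these two properties determine $A$ up to isomorphism. We denote by $V_i$ the simple $A$-module corresponding to $\SSS_i$, and set
\begin{equation}
G:=\Gal(\SU(\SM)|_Z)\supset\Gal(\SM_q).
\end{equation}
The subspace $A\subset\End(V)\simeq V^{\oplus e(\SM)}$ is the fiber of $\SU(\SN)$ for a submodule $\SN\subset\SM^{\oplus e(\SM)}$. So it is stable under left multiplication by $G$, and hence $G\subset A^\times$. In particular $A$ is also the span of $G$. Parallel transport in $Z$ therefore identifies the triples $(V,A,G)$ at different base points.

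\begin{lemma}\label{lem:star}
The algebra $A$ satisfies $(\ast)$.
\end{lemma}

\begin{proof}
Suppose $e(\SSS_i)=1$, so that $(\SSS_i)_q=\CC[w]e^{\varphi_i}$. By \eqref{eq:filt} applied to $\SSS_i$, the polynomial $e^{-\varphi_i}\partial_v^ke^{\varphi_i}$ has degree at most $k+O(1)$ for any constant vector field $\partial_v$. Hence $\deg\varphi_i\leq2$. If also $e(\SSS_j)=1$, then $\Ext^1_A(V_i,V_j)$ embeds into $H^1_{\rm dR}(Y,\SE^{\varphi_j-\varphi_i})$. In suitable linear coordinates, $\varphi_j-\varphi_i$ is a sum of polynomials of degree $\leq2$ in separate variables. By the K\"unneth formula, its total de Rham cohomology has dimension at most one. For $i=j$ this cohomology lies in degree zero.
\end{proof}

\section{Quadratic relations among Fourier transforms}\label{sec:quad}

In this section we show that the Galois group of the whole family lies on no quadric cone. We keep the notation of Section \ref{sec:alg}. We assume that $\SM$ itself is a connection, which will cost no generality in the proof of Theorem \ref{thm:main}.

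\begin{proposition}\label{prop:quad}
If $\SM$ is a connection on $X$, then no non-zero quadratic form on $A$ vanishes on $G$.
\end{proposition}

\begin{proof}
Consider the map
\begin{equation}
\sigma\colon X\times X\longrightarrow X\times Q^*,\qquad(z,z')\longmapsto\iota(z)+\iota(z').
\end{equation}
Put $u=z+z'$ and $v=z-z'$. Up to an automorphism of the target, $\sigma$ is the map $(u,v)\mapsto(u,(v_iv_j)_{i\leq j})$. So $\sigma$ is finite and $\sigma_+$ is exact. Let $\Omega$ be the complement of the image of the diagonal. Over $\Omega$, the map $\sigma$ is an \'etale double covering of a smooth closed subvariety, and its deck transformation is the exchange $\tau$ of $z$ and $z'$.

The Fourier transform turns the direct image by the addition map into the restriction to the diagonal. For $\SP\in\langle\SM\boxtimes\SM\rangle$, the module $(\sigma_+\SP)^\wedge|_Z$ is therefore the restriction to the diagonal of the connection $((\iota\times\iota)_+\SP)^\wedge|_{Z\times Z}$. Let $\Phi(\SP)$ be its fiber at $y$. The functor $\Phi$ is exact, and
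\begin{equation}
(\sigma_+(\SM\boxtimes\SM))^\wedge|_Z\simeq\SU(\SM)|_Z\otimes\SU(\SM)|_Z,\qquad
\Phi(\SM\boxtimes\SM)=V\otimes V .
\end{equation}
Set $\SN=(\SM\boxtimes\SM)^{\oplus k}$. The symmetry $\tau$ induces an automorphism $s$ of $\sigma_+\SN$. Up to sign, it acts on $(V\otimes V)^{\oplus k}$ by exchanging the two factors.

Let $E\subset(V\otimes V)^{\oplus k}$ be a $G$-stable subspace. It is the fiber of $\SR^\wedge$ for a submodule $\SR\subset\sigma_+\SN$. We claim that there is a submodule $\SP\subset\SN\oplus\SN$ with
\begin{equation}\label{eq:image}
\SR=\text{the image of }\sigma_+\SP\text{ under }(\mathrm{id},s)\colon\sigma_+\SN\oplus\sigma_+\SN\to\sigma_+\SN .
\end{equation}
Over $\Omega$ we may regard $\SR$ as a module on the image of $\sigma$, by Kashiwara's equivalence. There we take
\[
\SP=\sigma^*\SR\subset\sigma^*\sigma_+\SN=\SN\oplus\tau^*\SN\simeq\SN\oplus\SN .
\]
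Then \eqref{eq:image} holds over $\Omega$, because the trace map $\sigma_+\sigma^*\SR\to\SR$ is surjective. By (G1), $\SP$ extends to a subconnection of $\SN\oplus\SN$ on $X\times X$. To obtain \eqref{eq:image} everywhere, it suffices to check that no composition factor of $\sigma_+\SN$ is supported outside $\Omega$. Let $\SN'$ be a composition factor of $\SN$. It is a simple connection. Since $\sigma$ is finite, $\sigma_+\SN'$ is the minimal extension of its restriction to $\Omega$, and this restriction is semisimple. The claim follows.

By \eqref{eq:image} we have
\begin{equation}
E=\{x+s(x')\mid(x,x')\in\Phi(\SP)\}.
\end{equation}
The space $\Phi(\SP)$ is the fiber of a subconnection of $(\SM_q\boxtimes\SM_q)^{\oplus2k}$. Restricting this subconnection to $Y\times\{w\}$ and to $\{w\}\times Y$, we see that $\Phi(\SP)$ is stable under $A\otimes A$. For $a\in A$ the operator $a\otimes a$ commutes with $s$. Hence it preserves $E$.

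Finally, take for $E$ the span of $\{g\otimes g\mid g\in G\}$ in $\End(V\otimes V)\simeq(V\otimes V)^{\oplus k}$, where $k=e(\SM)^2$ and $G$ acts by left multiplication. Since $E$ contains the identity, it contains $a\otimes a$ for every $a\in A$. This is equivalent to the assertion.
\end{proof}

\section{Subgroups of unit groups of finite dimensional algebras}\label{sec:group}

In this section, $A$ is any finite dimensional $\CC$-algebra satisfying $(\ast)$. Let $J$ be its radical and $V_1,\dots,V_r$ its simple modules. We set $D=[A^\times,A^\times]$. This is a connected group with Lie algebra $[A,A]$.

By the Wedderburn-Malcev theorem, $A=A_0\oplus J$ for a subalgebra $A_0\simeq\prod_i\End(V_i)$, which is unique up to conjugation. Given $A_0$, choose bases of the $V_i$ and let $\varepsilon_a$ $(a\in I)$ be the diagonal matrix units. The set $I$ is divided into blocks, one for each $V_i$. We call an index \emph{small} if it is alone in its block. We put $A_{ba}=\varepsilon_bA\varepsilon_a$ and $x_{ba}=\varepsilon_bx\varepsilon_a$ for $x\in A$.

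\begin{lemma}\label{lem:gen}
The algebra $A$ is generated by the $\varepsilon_a$ and the $A_{ba}$ with $a\neq b$. The Lie algebra $[A,A]$ is generated by the $A_{ba}$ with $a\neq b$, and hence also by $[A_0,A]$.
\end{lemma}

\begin{proof}
If $a\neq b$ are in the same block, then $A_{aa}=A_{ab}A_{ba}$. If $a$ is small, then $\varepsilon_aJ\varepsilon_a\subset J^2$ by $(\ast)$. So the given elements generate $A/J^2$, and therefore $A$. In particular $A_{aa}=\CC\varepsilon_a+\sum_{b\neq a}A_{ab}A_{ba}$ for every $a$.

The space $[A,A]$ is spanned by the $A_{ba}$ and $[A_{ab},A_{ba}]$ with $a\neq b$, together with the $[A_{aa},A_{aa}]$. For $u\in A_{aa}$, $x\in A_{ab}$ and $x'\in A_{ba}$ we have $[u,xx']=[ux,x']-[x,x'u]$. So the last family is not needed. Finally, $x=[\varepsilon_a,x]\in[A_0,A]$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:group}}

\emph{Step 1: the reductive part.} The group $G$ acts irreducibly on each $V_i$, so $U=G\cap(1+J)$ is its unipotent radical. Choose a Levi decomposition $G=L\ltimes U$ (Mostow \cite{Mos56}). No non-zero linear form vanishes on $G$, since otherwise its square would. So the span of $L$ is a semisimple algebra which maps onto $A/J$. We take it as $A_0$.

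By hypothesis, the elements $l\otimes l$ $(l\in L)$ span the same space as the elements $x\otimes x$ $(x\in A_0)$. Hence $L$ and $A_0^\times$ have the same invariants in
\begin{equation}
\Hom(V_i\otimes V_l,V_j\otimes V_k)\simeq\Hom\bigl(\Hom(V_j,V_i),\Hom(V_l,V_k)\bigr).
\end{equation}
Under conjugation by $A_0^\times$, the space $A$ is a direct sum of copies of the $\Hom(V_j,V_i)$. So every $L$-equivariant projector of $A$ is $A_0^\times$-equivariant. As $L$ is reductive, every $L$-stable subspace of $A$ is $A_0^\times$-stable.

Applied to $\Lie L$, this shows that $\Lie L$ is a Lie ideal of $A_0$. It does not act by scalars on any $V_i$ of dimension $\geq2$, so it contains $[A_0,A_0]$. Applied to $\Lie U$, it shows that $G'=A_0^\times U$ is a connected group containing $G$. Put
\begin{equation}
\fg=\Lie G'=A_0\oplus\Lie U,\qquad \fg_{ba}=\fg\cap A_{ba}\quad(a\neq b).
\end{equation}
Since $\fg$ contains the $\varepsilon_a$, it is the direct sum of the $\fg_{ba}$ and of a subspace of $\bigoplus_aA_{aa}$. We shall prove that
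\begin{equation}\label{eq:goal}
\fg_{ba}=A_{ba}\qquad(a\neq b).
\end{equation}
By Lemma \ref{lem:gen} this gives $\Lie U\supset[A,A]\cap J$. Since $[A,A]=[A_0,A_0]\oplus([A,A]\cap J)$, the theorem will follow.

\emph{Step 2: a quadratic form.} Fix $a\neq b$. The algebra $R=A_{aa}$ is local. Let $\fr$ be its radical and $\fs$ the span of the squares of the elements of $\fr$. Writing $x\circ x'=xx'+x'x$, we have
\[
2x_1x_2x_3=x_1\circ(x_2x_3)-x_2\circ(x_3x_1)+x_3\circ(x_1x_2).
\]
Thus $\fr^3\subset\fs\subset\fr^2$, and $\fs$ is an ideal of $R$. We claim that
\begin{equation}\label{eq:key}
A_{ba}=\fg_{ba}+A_{ba}\,\fs .
\end{equation}
Consider the two subgroups
\[
1+\bigoplus_{c\neq a}\fg_{ca}\qquad\text{and}\qquad\{p\in G'\mid(1-\varepsilon_a)p\,\varepsilon_a=0\}
\]
of $G'$. Their Lie algebras add up to $\fg$, so their product is dense in $G'$. For $g=(1+x)p$ in this product we have $g_{ba}=x_{ba}\,g_{aa}$, where $x_{ba}\in\fg_{ba}$. Write $g_{aa}=u_0+u_1$ with $u_0\in\CC\varepsilon_a$ and $u_1\in\fr$, and put $\overline{g_{aa}}=u_0-u_1$. Then
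\[
g_{ba}\,\overline{g_{aa}}=x_{ba}(u_0^2-u_1^2)\in\fg_{ba}+A_{ba}\,\fs .
\]
Let $\lambda$ be a linear form on $A_{ba}$ which vanishes on $\fg_{ba}+A_{ba}\fs$. The quadratic form $g\mapsto\lambda(g_{ba}\,\overline{g_{aa}})$ on $A$ vanishes on $G'$, so it is zero. Taking $g_{aa}=\varepsilon_a$, we find $\lambda=0$. This proves \eqref{eq:key}.

\emph{Step 3: $a$ and $b$ are in the same block.} The matrix units identify both $A_{ba}$ and $A_{ab}$ with $R$. Then $\fg_{ba}$ becomes a subspace $\CC\oplus\mathfrak{a}$ with $\mathfrak{a}\subset\fr$, and $\fg_{ab}$ contains $1$. For $x\in\fg_{ba}$ and $x'\in\fg_{ab}$ we have
\begin{equation}\label{eq:jordan}
[[x,x'],x]=2xx'x\in\fg_{ba}.
\end{equation}
Taking $x'=1$, we see that $\mathfrak{a}$ is closed under squares. By \eqref{eq:key} we have $\fr=\mathfrak{a}+\fs$. If $\fr=\mathfrak{a}+\fr^m$, then $\fs\subset\mathfrak{a}+\fr^{m+1}$ and so $\fr=\mathfrak{a}+\fr^{m+1}$. As $\fr$ is nilpotent, we obtain $\mathfrak{a}=\fr$, which is \eqref{eq:goal}.

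\emph{Step 4: $a$ and $b$ are in different blocks and are not both small.} The hypotheses do not change if $A$ is replaced by its opposite algebra. So we may assume that the block of $a$ contains an index $c\neq a$. Taking brackets and using Step 3, we get $\fg_{ba}A_{ac}\subset\fg_{bc}$ and $\fg_{bc}A_{ca}\subset\fg_{ba}$. Hence $\fg_{ba}$ is a right $R$-submodule of $A_{ba}$. Now \eqref{eq:goal} follows from \eqref{eq:key} and Nakayama's lemma.

\emph{Step 5: $a$ and $b$ are both small.} For distinct small indices $c$ and $d$, by $(\ast)$ and \eqref{eq:key} there is an element $\xi_{dc}\in\fg_{dc}$, possibly zero, which spans $A_{dc}$ modulo $J^2$. As in Lemma \ref{lem:gen}, the algebra $A$ is generated by the $\varepsilon_c$, the $\xi_{dc}$, and the spaces $A_{dc}$ treated in Steps 3 and 4. So $A_{ba}$ is spanned by products of off-diagonal generators along paths $b=c_0,c_1,\dots,c_m=a$.

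We show by induction on $m$, for all pairs of distinct small indices at once, that such a product lies in $\fg$. Suppose first that some $c_l$ differs from $a$ and $b$. Cut the product there. Both parts lie in $\fg$, by induction or by Step 4, and the product is their bracket. Otherwise the path alternates between $b$ and $a$, and the product is
\[
(\xi_{ba}\xi_{ab})^k\xi_{ba}=2^{-k}\bigl(\operatorname{ad}[\xi_{ba},\xi_{ab}]\bigr)^k\xi_{ba}\in\fg .
\]
This proves \eqref{eq:goal} and Theorem \ref{thm:group}. \qed

\subsection{A criterion by finitely many invariants}

The next proposition will allow us to pass from the whole family to a line.

\begin{lemma}\label{lem:degree}
There is an integer $d$ with the following property. For any closed subgroup $U'\subset1+J$, the differentials at $1$ of the left $U'$-invariant polynomials of degree $\leq d$ on $1+J$ span the annihilator of $\Lie U'$ in $J^*$.
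\end{lemma}

\begin{proof}
Let $m=\dim J$ and choose $\nu$ with $J^\nu=0$. Take a basis $x_1,\dots,x_m$ of $J$ such that $x_1,\dots,x_k$ span $\Lie U'$ and every initial segment spans a Lie subalgebra. Then
\[
(t_1,\dots,t_m)\longmapsto\exp(t_1x_1)\cdots\exp(t_mx_m)
\]
is an isomorphism of varieties $\CC^m\to1+J$ which maps $\CC^k$ onto $U'$ (see \cite[Section 1.2]{CG90}). Its degree is at most $\nu$, so its inverse has degree at most $\nu^m$ (see \cite{BCW82}). The functions $t_{k+1},\dots,t_m$ are left $U'$-invariant and have the required differentials.
\end{proof}

\begin{proposition}\label{prop:inv}
There is a finite set $\mathfrak{E}$ of representations of $A^\times$ with the following property. Let $H\subset A^\times$ be a closed connected subgroup such that
\begin{enumerate}
\item[\rm(a)] the $V_i$ are irreducible under $H$, and the one-dimensional ones are pairwise non-isomorphic under $H$;
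\item[\rm(b)] for every $E\in\mathfrak{E}$, the subspace $E^H$ is stable under $D$.
\end{enumerate}
Then $[H,H]=D$, and $H$ spans $A$.
\end{proposition}

\begin{proof}
Let $P=\prod_i\PGL(V_i)$, with Lie algebra $\mathfrak{p}$. Fix $A_0$ and identify $A^\times/A_0^\times$ with $1+J$. On this space $1+J$ acts by left translation and $A_0^\times$ acts by conjugation. Both actions are affine. So the polynomials of degree $\leq d$ form a representation $W$ of $A^\times$, where $d$ is as in Lemma \ref{lem:degree}. We let $\mathfrak{E}$ consist of $\End(\mathfrak{p})$ and of the $\Hom(S,W)$, where $S$ runs through the composition factors of $W$.

Let $\overline{H}$ be the image of $H$ in $P$. By (a), it is reductive and projects non-trivially to each non-trivial factor of $P$. Since $D$ maps onto $P$, condition (b) shows that the pointwise stabilizer of $\End(\mathfrak{p})^H$ in $P$ is a normal subgroup. It contains $\overline{H}$, so it is $P$. Thus every $H$-stable subspace of $\mathfrak{p}$ is an ideal. Applying this to $\Lie\overline{H}$, we find $\overline{H}=P$.

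It follows that the image of $H$ in $\prod_i\GL(V_i)$ contains $\prod_i\SLin(V_i)$, and that all the $V_i$ are pairwise non-isomorphic under $H$. Take a Levi decomposition $H=L_H\ltimes U_H$, where $U_H=H\cap(1+J)$. The span of $L_H$ is a complement of $J$. The hypotheses are invariant under conjugation, so we may assume that this span is $A_0$.

Each composition factor $S$ of $W$ is an irreducible representation of $\prod_i\GL(V_i)$, so it remains irreducible under $L_H$. The $S$-isotypic component of the $L_H$-module $W^{U_H}$ is the image of
\[
\Hom(S,W)^H\otimes S\longrightarrow W .
\]
By (b) this component is stable under $D$. Suppose that $S$ is non-trivial under $L_H$. Evaluation at $1$ is $L_H$-invariant, so all functions in the component vanish at $1$. By translation, they vanish on $D\cap(1+J)$. Their differentials at $1$ therefore vanish on $[A,A]\cap J$, which contains $[A_0,J]$.

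The space $[A_0,J]$ has no non-zero $L_H$-invariant, because $L_H$ spans $A_0$ and $J$ is the direct sum of $[A_0,J]$ and of the centralizer of $A_0$ in $J$. So the differentials of $L_H$-invariant functions also vanish on $[A_0,J]$. We have shown that $df(1)$ vanishes on $[A_0,J]$ for all $f\in W^{U_H}$. By Lemma \ref{lem:degree}, $[A_0,J]\subset\Lie U_H$.

Thus $\fh=\Lie H$ contains $[A_0,A]=[A_0,A_0]\oplus[A_0,J]$. This space has no non-zero $L_H$-invariant, so it even lies in $[\fh,\fh]$. By Lemma \ref{lem:gen}, we conclude that $[\fh,\fh]=[A,A]$ and that $H$ spans $A$.
\end{proof}

\section{Galois groups of Fourier transforms}\label{sec:proof}

We now return to the holonomic module $\SM$ and the notation of Section \ref{sec:alg}.

\subsection{Restrictions to lines}

In this subsection we assume that $\SM$ is a connection on $X$. The group $\Gal(\SM_q)\subset G$ is connected by (G4), and it spans $A$. By Lemma \ref{lem:star}, Proposition \ref{prop:quad} and Theorem \ref{thm:group} we obtain
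\begin{equation}\label{eq:big}
G\supset D=[A^\times,A^\times].
\end{equation}
Let $B=Y\times Y\times Q_\SM$ and consider the family of parametrized lines
\begin{equation}
\pi\colon\CC\times B\longrightarrow Z,\qquad(t,w,v,q)\longmapsto(w+tv,q).
\end{equation}
It has a section, so $\pi^*\SU(\SM)$ has the Galois group $G$. For $b=(w,v,q)\in B$, let $H_b\subset\Gal(\SM_q)$ be the Galois group of the restriction of $\pi^*\SU(\SM)$ to $\CC\times\{b\}$, with base point $t=0$. It is connected by (G4).

\begin{lemma}\label{lem:irr}
For all $b$ in a dense open subset of $B$, the group $H_b$ satisfies condition {\rm(a)} of Proposition \ref{prop:inv}.
\end{lemma}

\begin{proof}
Set $\SF_i=\pi^*\SU(\SSS_i)$. Suppose that $V_i$ is reducible under $H_b$ for $b$ in a Zariski dense set. Then for some $0<k<\dim V_i$ and a dense set of $b$, the restriction of $\bigwedge^k\SF_i$ to $\CC\times\{b\}$ contains a connection $\SE^\psi$ with $\psi\in t\CC[t]$. The pole order of $\bigwedge^k\SF_i$ at $t=\infty$ is bounded independently of $b$. Hence so is $\deg\psi$.

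Consider the pairs $(b,\psi)$, with $\deg\psi$ within this bound, for which $\bigwedge^k\SF_i\otimes\SE^{-\psi}$ has a non-zero horizontal section on $\CC\times\{b\}$. They form a constructible set, by Lemma \ref{lem:bc} and noetherian induction. This set dominates $B$. So it contains a smooth connected subvariety $B'$ which is \'etale over $B$.

By \eqref{eq:big} and (G2), the Galois group of $\SF_i$ on $\CC\times B'$ contains $\SLin(V_i)$. Hence $\bigwedge^k\SF_i\otimes\SE^{-\psi}$ is irreducible on $\CC\times B'$. The subconnection given by Lemma \ref{lem:bc} is non-zero, so it is the whole connection. Thus, for $b$ in a dense open subset of $B$, the group $H_b$ acts by scalars on $\bigwedge^kV_i$, and hence on $V_i$. By Lemma \ref{lem:trivial}, the connection $(\SSS_i)_q^*\otimes(\SSS_i)_q$ is then trivial for some $q$. This is impossible, as $(\SSS_i)_q$ is simple of rank $\geq2$.

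Next let $V_i$ and $V_j$ be one-dimensional, and suppose that they are isomorphic under $H_b$ for a dense set of $b$. Lemmas \ref{lem:bc} and \ref{lem:trivial}, applied to $\SF_i^*\otimes\SF_j$, show that $(\SSS_i)_q\simeq(\SSS_j)_q$ for some $q$. Hence $i=j$.
\end{proof}

\begin{proposition}\label{prop:line}
For all $b$ in a dense open subset of $B$, we have $[H_b,H_b]=D$, and $H_b$ spans $A$.
\end{proposition}

\begin{proof}
Restricted to $G$, each $E\in\mathfrak{E}$ corresponds to a connection on $\CC\times B$. By Lemma \ref{lem:bc}, for $b$ in a dense open set, $E^{H_b}$ is the fiber of a subconnection. So it is stable under $G$, and under $D$ by \eqref{eq:big}. Since $\mathfrak{E}$ is finite, condition (b) of Proposition \ref{prop:inv} holds on a dense open subset of $B$. Condition (a) is Lemma \ref{lem:irr}.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main} and related results}

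We first reduce (i) and (iii) to the case where $\SM$ is a connection. The group $\mathrm{Sp}_{2n}(\CC)$ acts on the Weyl algebra by linear automorphisms, and $\SM_q$ is the twist of $\SM$ by one of them. In any such twist, the coordinates act through a Lagrangian subspace $\Lambda$ of the span of the $z_i$ and $\partial_{z_i}$. Two twists with the same $\Lambda$ differ by a linear change of coordinates and a tensor product with a connection of rank one. These operations preserve lines and change Galois groups only by scalars. So they change neither the commutator subgroups nor the spans.

The subspaces $\Lambda$ attached to the forms $q\in Q$ fill a dense open subset of the Lagrangian Grassmannian. Hence (i) and (iii) are statements about a generic $\Lambda$, and we may replace $\SM$ by any of its twists. Replacing it by $\SM_{q_0}$ for some $q_0\in Q_\SM$, we may assume that $\SM$ is a connection.

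Let $Q^\circ$ be the image in $Q$ of the open set in Proposition \ref{prop:line}. Then (iii) holds for $q\in Q^\circ$. Assertion (i) follows from the inclusions $H_b\subset\Gal(\SM_q)\subset A^\times$.

We deduce (ii) from (i), for the original module. The determinants on the $V_i$ map $\Gal(\SM_q)$ onto $\Gal(\bigoplus_i\SE^{\varphi_i})$. This is the torus whose character group is generated by the classes of the $\varphi_i$ in $\CC[w]/\CC$. By (i), the kernel is an extension of $\prod_i\SLin(V_i)$ by a unipotent group, so it has no non-trivial character. By (G4), the abelianization of $\Gal(\SM_q)$ is a torus. Hence the kernel is the commutator subgroup. The last assertion follows from (G3). \qed

\medskip

Corollary \ref{cor:simple} is the case $\SM=\bigoplus_i\SSS_i$, in which $A=\prod_i\End(V_i)$. It has the following consequences.

\begin{corollary}
In the situation of Corollary \ref{cor:simple}, the following hold for all $q$ in a dense Zariski open set.
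\begin{enumerate}
\item[\rm(i)] The tensor product $(\SSS_1)_q\otimes\cdots\otimes(\SSS_r)_q$ is simple. So are all symmetric powers and all non-zero exterior powers of $(\SSS_i)_q$.
\item[\rm(ii)] If $i\neq j$ and $e(\SSS_i)\geq2$, then $(\SSS_j)_q$ is not the tensor product of a connection of rank one with $(\SSS_i)_q$ or with its dual.
\end{enumerate}
\end{corollary}

\begin{proof}
The corresponding statements hold for the representations $V_i$ of $\prod_i\SLin(V_i)$.
\end{proof}

Part (iii) of Theorem \ref{thm:main} reduces the structure of a holonomic module in any dimension to the Stokes data of one ordinary differential equation.

\begin{corollary}
Let $q$ and $\ell$ be as in Theorem \ref{thm:main} {\rm(iii)}. Then $\SN\mapsto\SN_q|_\ell$ is an equivalence from $\langle\SM\rangle$ onto $\langle\SM_q|_\ell\rangle$. The Stokes matrices and the exponential torus of $\SM_q|_\ell$ at infinity generate the algebra $A$. They also generate an algebraic group with commutator subgroup $[A^\times,A^\times]$.
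\end{corollary}

\begin{proof}
Since $\Gal(\SM_q|_\ell)$ spans $A$, both categories are identified with that of finite dimensional $A$-modules. The only singular point of $\SM_q|_\ell$ is at infinity. By the density theorem of Ramis (see \cite[Chapters 8 and 11]{vdPS03}), its Galois group is generated by the formal monodromy, the exponential torus and the Stokes matrices. The topological monodromy is trivial, so the formal monodromy lies in the group generated by the Stokes matrices.
\end{proof}

\begin{example}
Let $f$ be any non-constant polynomial on $X$. Choose $\alpha\in\CC$ such that $\SSS=\SO_X[1/f]f^\alpha$ is simple, and put $e=e(\SSS)$. Consider
\[
\SM=\bigoplus_{j<k}\SO_X[1/f]\,f^\alpha(\log f)^j .
\]
A submodule of $\SM^{\oplus m}$ is determined by its local system on $\{f\neq0\}$. So $\langle\SM\rangle$ is the category of finite dimensional modules over $R=\CC[\epsilon]/(\epsilon^k)$, and $A$ is the algebra of $e\times e$ matrices over $R$. For generic $q$, the commutator subgroup of $\Gal(\SM_q)$ is therefore $\SLin_e(R)$. In other words, the integrals $\int f^\alpha e^{q-\langle z,w\rangle}dz$ and their first $k-1$ derivatives in $\alpha$ are algebraically as independent as the Wronskian allows. No non-degeneracy of $f$ is required.
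\end{example}

\begin{example}
Let $\SM$ be generated by the characteristic function of the orthant $\RR^n_{\geq0}$. It is the $n$-th external power of $\SD_\CC/\SD_\CC z\partial_z$, which is a non-split extension of two distinct modules of multiplicity one. Taking $q$ diagonal, we see that $A$ is the $n$-th tensor power of the algebra of upper triangular $2\times2$ matrices. Here $[A,A]=J$. So for generic $q$, the system of rank $2^n$ satisfied by the Gaussian integral over the orthant has a Galois group with unipotent radical $1+J$, of dimension $3^n-2^n$.
\end{example}

\begin{example}\label{ex:airy}
The set $Q^\circ$ can be smaller than $Q_\SM$. Let $n=1$, and let $\SM^\wedge$ be the $k$-th symmetric power of the Airy connection, with $k\geq2$. Then $\SM$ is simple. The connection matrix of $\SM^\wedge$ has entries of degree $\leq1$. So the filtration by the degree in $w$ is good, and $0\in Q_\SM$. But $\Gal(\SM_0)$ is the image of $\SLin_2(\CC)$ in $\SLin_{k+1}(\CC)$.
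\end{example}

\subsection{An explicit criterion in dimension one}

For $n=1$, the singular points of $\SM^\wedge$ and its exponential factors at infinity are determined by the irregular characteristic cycle of $\SM$ (see \cite{KT23}). They give a test for a specific Fourier transform, by the use of exponential tori as in \cite{Kat87}, \cite{Kat90}. Applied to $\SM\otimes\SE^q$, it tests a specific value of $q$.

\begin{proposition}\label{prop:dim1}
Let $\SM$ be a simple holonomic $\SD_\CC$-module such that $\SM^\wedge$ is a connection on $\CC$. Let $g_1,\dots,g_m$ be the distinct exponential factors of $\SM^\wedge$ at infinity, with arbitrary multiplicities. Assume that $m\geq3$ and that the differences $g_a-g_b$ $(a\neq b)$ are pairwise distinct. Then $\Gal(\SM^\wedge)$ contains the special linear group.
\end{proposition}

\begin{proof}
Let $H=\Gal(\SM^\wedge)\subset\GL(V)$, with Lie algebra $\fh$. The exponential torus $T\subset H$ decomposes $V$ into weight spaces $V^1,\dots,V^m$. By hypothesis, the non-zero weight spaces of $T$ in $\fh$ are the $\fh_{ba}=\fh\cap\Hom(V^a,V^b)$ with $a\neq b$. Together with $\Lie T$ they generate the Lie algebra of a closed normal subgroup of $H$. The quotient group corresponds to connections on $\CC$ which are regular at infinity, so it is trivial. As $H$ is connected and irreducible, the algebra $\End(V)$ is thus generated by the $\fh_{ba}$ and the projectors onto the $V^a$.

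Let $a$, $b$ and $c$ be distinct. The space $\Hom(V^a,V^b)$ is spanned by maps which factor through $V^c$. So it is spanned by products of elements of the $\fh_{c_lc_{l+1}}$ along paths $b=c_0,\dots,c_k=a$ which visit at least three indices. We show by induction on $k$ that such products lie in $\fh$.

Cut the path at an index $c\notin\{a,b\}$. If each part is a single step or visits at least three indices, the product is the bracket of two elements of $\fh$. Otherwise one part, say the first, alternates between $b$ and $c$ and has length $\geq3$. In that case cut instead at $c_1=c$. The first part is then a single step, and the second visits $c$, $b$ and $a$. Hence $\fh$ contains all the $\Hom(V^a,V^b)$ with $a\neq b$, and these generate $\mathfrak{sl}(V)$.
\end{proof}

\end{document}
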